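# Exact Inversion and Morphology of Rotating Kinetic Gas Disks Surrounding a Schwarzschild Black Hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a stationary collisionless gas on bound Schwarzschild orbits whose distribution function is an arbitrary function of the energy and of the orientation of the orbital plane. We invert the relation between this function and the particle density in closed form, obtaining an Eddington formula that treats capture by the black hole exactly. The density inside $r=6M$ is an explicit average of the density outside, and the particle current determines the whole distribution function. The density measured by static observers always peaks between $6M$ and $8M$. For polytropes of index $k\ge2$, the invariant density has exactly one radial maximum. For the rotating model of Gabarrete and Raudales, we classify the angular profile for every exponent $s>0$. The infinitely extended disk is equatorial at all radii if and only if $s\ge4/3$, and a mixed polar and equatorial phase occurs for $1<s<4/3$.

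## I. Introduction

Dilute matter near a black hole, such as a dark matter spike or a star cluster, is described by a one-particle distribution function (DF) that solves the collisionless Boltzmann equation. Sadeghian, Ferrer and Will [1] computed the density of such a gas on bound Schwarzschild orbits, with captured orbits removed. Gabarrete and Sarbach [2,3] constructed axisymmetric disks, including models that depend on the orbital inclination $i$.

Gabarrete and Raudales [4] added a rotating inclination model. They reduced its particle current and energy-momentum-stress tensor to single integrals and found the inner and outer radii of the disk. They then read off its morphology from plots with polytropic index $k\in\{6,7,8\}$ and inclination exponent $s\in\{1,2,3\}$. The plots show one radial peak, with polar concentration for $s=1$ and equatorial concentration for $s=2,3$. Entropy and temperature profiles were added in [5].

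These works compute the observables from a prescribed DF. The converse problem was solved by Eddington [6] for isotropic Newtonian systems. Relativistic Abel inversions for isotropic systems go back to Fackerell [7] and were recently applied to dark matter spikes in [8]. They do not apply to the gas considered here, because removing the captured orbits makes the velocity distribution anisotropic and changes the integral kernel. We know of no earlier exact inversion for this kernel.

The goal of this article is to solve that inverse problem and to establish the morphology by proof. We go beyond [4] in three ways.

1. The map from the DF to the observables is inverted, without assuming a product form or axial symmetry (Results 2 and 3).
2. The relation between the two edges of the disk becomes a law that fixes the entire inner density profile from the outer one (Result 1).
3. The radial and angular shapes are determined over continuous parameter ranges, with sharp constants and a phase that integer values of $s$ miss (Results 4–6).

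As in [4], the particles are identical and uncharged, their self-gravity is neglected, and the black hole does not rotate. On the set of bound orbits, the DF is independent of the magnitude of the angular momentum.

Section II parametrizes the bound orbits, and Section III gives the observables. Section IV solves the inverse problem. Section V treats the morphology, and Section VI contains the conclusions. The longer estimates are in the appendices. We use signature $(-,+,+,+)$ and set $G_N=c=M=m=1$, where $M$ and $m$ are the black hole and particle masses.

## II. Bound orbits in the Schwarzschild exterior spacetime

Put $u=1/r$ and $N=1-2u$, so that the metric is $-N\,dt^2+dr^2/N+r^2d\Omega^2$. A particle has conserved energy $E$ and angular momentum $L\boldsymbol\ell$, where $\boldsymbol\ell\in S^2$ is the normal to its orbital plane and $\cos i=\ell_z$. Its radial motion obeys
$$\dot r^2=R:=E^2-N(1+L^2u^2).$$

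Bound orbits have $\sqrt{8/9}<E<1$. We label each such energy by the inverse radius $w$ of the unstable circular orbit that has this energy. That orbit has
$$E(w)=\frac{1-2w}{\sqrt{1-3w}},\qquad L_c(w)=\frac1{\sqrt{w(1-3w)}},\qquad \frac16<w<\frac14, \tag{1}$$
and $E(w)$ is increasing. At $L=L_c$ the cubic $R$ has the classical factorization [9]
$$R_c=2L_c^2A^2B,\qquad A:=w-u,\qquad B:=u+2w-\tfrac12 . \tag{2}$$

The bound orbits are those with $L>L_c$ that stay outside the potential barrier, $u<w$. Hence the energy $E(w)$ occurs at $u$ exactly when $A>0$ and $B>0$. This is the integration domain of [1,3,4] in new variables. We define
$$\kappa(u,w):=A_+\sqrt{B_+}\,, \tag{3}$$
where the subscript denotes the positive part.

## III. Collisionless gas and the spacetime observables

Let $f=F(E,\boldsymbol\ell)$ on bound orbits and $f=0$ elsewhere. This solves the collisionless Boltzmann equation. We call $F$ *admissible* if it is nonnegative and integrable on $(\sqrt{8/9},1)\times S^2$.

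In the orthonormal frame of a static observer,
$$J^{\mu}=\int f\,\frac{p^\mu}{p^0}\,d^3p,\qquad T^{\mu\nu}=\int f\,\frac{p^\mu p^\nu}{p^0}\,d^3p,\qquad p^0=\frac E{\sqrt N}.$$
At a point with direction $\mathbf x\in S^2$, the normal $\boldsymbol\ell$ runs over the great circle perpendicular to $\mathbf x$. Let $\chi$ be the angle on this circle. The tangential momentum points along $\mathbf e=\boldsymbol\ell\times\mathbf x$.

The condition $L>L_c$ says that the radial momentum is $p^1=\tau\sqrt{R_c/N}$ with $|\tau|<1$. Since $d^3p=N^{-1}E\,dE\,dp^1d\chi$, Eqs. (1)–(3) give
$$d^3p=\tfrac12N^{-3/2}\,\omega\,\kappa\,dw\,d\tau\,d\chi,\qquad \omega(w):=2\sqrt2\,L_cEE'=\frac{\sqrt2\,(1-2w)(6w-1)}{w^{1/2}(1-3w)^{5/2}} .$$
The radial velocity is $\tau\rho$ and the tangential speed is $\sqrt{v_c^2+(1-\tau^2)\rho^2}$, where
$$h(w):=\frac{L_c}{E}=\frac1{\sqrt w\,(1-2w)},\qquad v_c:=hu\sqrt N,\qquad \rho:=\sqrt2\,h\kappa .$$
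The total speed satisfies $v_c^2+\rho^2=1-N/E^2<2u$. We introduce the mean tangential speed and two great-circle integrals,
$$v(u,w):=\int_0^1\!\sqrt{v_c^2+(1-\tau^2)\rho^2}\,d\tau,\qquad \mathcal RF:=\oint F\,d\chi,\qquad \mathcal SF:=\oint F\,\mathbf e\,d\chi .$$
The operator $\mathcal R$ is the Funk transform [10]. Integration over $\tau$ and $\chi$ yields
$$J^0=N^{-3/2}\int_{1/6}^{1/4}\omega\kappa\,\mathcal RF\,dw,\qquad \mathbf J^\perp=N^{-3/2}\int_{1/6}^{1/4}\omega\kappa\,v\,\mathcal SF\,dw, \tag{4}$$
$$\big(T^{00},T^{11},\mathbf T^{0\perp},\mathbf T^{\perp\perp}\big)=N^{-2}\!\int_{1/6}^{1/4}\!\omega\kappa E\Big(\mathcal RF,\ \tfrac13\rho^2\mathcal RF,\ v\,\mathcal SF,\ \big(v_c^2+\tfrac23\rho^2\big)\!\oint F\,\mathbf e\otimes\mathbf e\,d\chi\Big)dw. \tag{5}$$
The other components vanish. These expressions contain Eq. (3.21) of [1] and the models of [2,4] as special cases.

The density measured by static observers is $J^0$. The invariant density is $n=\sqrt{(J^0)^2-|\mathbf J^\perp|^2}$. The two agree when $F$ is even in $\boldsymbol\ell$.

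Below, statements about a fixed direction $\mathbf x$ apply whenever $\mathcal RF(\cdot,\mathbf x)$ is integrable in $E$. This holds for almost every $\mathbf x$.

## IV. Recovering the one-particle DF from the observables

### A. An integral identity

Fix $\mathbf x$ and set $D:=N^{3/2}J^0$ and $\psi:=\omega\,\mathcal RF$. Then
$$D(u)=\int_{1/6}^{1/4}\kappa(u,w)\,\psi(w)\,dw. \tag{6}$$

For $b_0<b<c$ we have the elementary integrals
$$\int_{b_0}^b\sqrt{\frac{u-b_0}{b-u}}\,du=\frac\pi2(b-b_0),\qquad \int_{b_0}^b\sqrt{\frac{u-b_0}{b-u}}\,\frac{du}{c-u}=\pi\left(\sqrt{\frac{c-b_0}{c-b}}-1\right).$$
Take $1/6<w<w'<1/4$ and $c\ge1/6$. Put $b=\frac12-2w$ and $b_0=\frac12-2w'$, so that $\kappa(u,w')=(w'-u)\sqrt{u-b_0}$ for $b_0<u<b$. Writing $w'-u=(c-u)+(w'-c)$, we obtain
$$\frac{\sqrt{c-b}}\pi\int_0^b\frac{\kappa(u,w')\,du}{(c-u)\sqrt{b-u}}=\Theta(c,w')-\Theta(c,w),\qquad \Theta(c,w):=(w-c)\sqrt{c+2w-\tfrac12}\,.$$
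The left side vanishes if $w'\le w$. Multiplying by $\psi(w')$ and integrating gives
$$\frac{\sqrt{c+2w-\frac12}}\pi\int_0^{\frac12-2w}\!\frac{D(u)\,du}{(c-u)\sqrt{\frac12-2w-u}}=\int_w^{1/4}\big[\Theta(c,w')-\Theta(c,w)\big]\psi(w')\,dw'. \tag{7}$$
The left side involves the density only at $r>6$. We use two choices of $c$.

### B. The inner density profile

For $c=w$ we have $\Theta(w,w)=0$ and $\Theta(w,w')=\kappa(w,w')$. The right side of (7) is therefore $D(w)$. Renaming the variables gives the following law.

**Result 1 (reflection across $r=6M$).** *For every admissible $F$ and $1/6<u<1/4$,*
$$D(u)=\frac{\sqrt{3u-\frac12}}{\pi}\int_0^{\frac12-2u}\frac{D(u')\,du'}{(u-u')\sqrt{\frac12-2u-u'}}\,. \tag{8}$$

The kernel does not depend on $F$. It is positive and has unit integral over $-\infty<u'<\frac12-2u$. Thus $D$ at a radius $4<r<6$ is an average of its values beyond $2r/(r-4)$, with $D$ extended by zero to $u'<0$. By (5), the same law holds for $N^2T^{00}$.

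In particular, the edges of a disk with cutoff energy $E_0=E(w_0)$ are
$$r_-=\frac1{w_0},\qquad r_+=\frac{2r_-}{r_--4}. \tag{9}$$
These are the radii found in [4]. They express only the statement that the two sides of (8) vanish together.

### C. The inversion formula

Now take $c=1/6$ and put $y=w-\frac16$, so that $\Theta(\frac16,w)=\sqrt2\,y^{3/2}$. Define
$$W(w):=\frac{\sqrt y}{\pi}\int_0^{\frac12-2w}\frac{D(u)\,du}{(\frac16-u)\sqrt{\frac12-2w-u}}\,. \tag{10}$$
Equation (7) becomes
$$W(w)=\int_w^{1/4}\big(y'^{\,3/2}-y^{3/2}\big)\psi(w')\,dw'. \tag{11}$$
With $\zeta=y^{3/2}$ this gives $\partial_\zeta W=-\int_w^{1/4}\psi\,dw'$, and one more derivative isolates $\psi$.

**Result 2 (Eddington formula with capture).** *For every admissible $F$ and almost every $w$,*
$$\boxed{\ \mathcal RF\big(E(w),\mathbf x\big)=\frac{2}{3\,\omega(w)}\,\frac{\partial}{\partial w}\left[\frac1{\sqrt{w-1/6}}\,\frac{\partial W}{\partial w}\right]\ } \tag{12}$$
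*Conversely, let $D(u,\mathbf x)$ be prescribed for $r>6$ and be bounded in $u$ for each $\mathbf x$. It is produced by an admissible DF if and only if:*

- *for almost every $\mathbf x$, $W$ is $C^1$ in $\zeta$, and $\partial_\zeta W$ is absolutely continuous and vanishes at $w=1/4$;*
- *the right side of (12) is the Funk transform of an admissible function.*

Necessity follows from (11). For sufficiency, note that $W(1/4)=0$ because $D$ is bounded. Integrating (12) twice then recovers (11). Hence $D$ and the profile generated by that admissible function have the same transform (10). The Abel transform is injective, so the two profiles agree almost everywhere.

The remaining angular inversion is classical. The operator $\mathcal R$ multiplies spherical harmonics of degree $j$ by $2\pi P_j(0)$, which is nonzero exactly for even $j$ [10]. Thus (12) determines the even part $F_{\rm ev}$ of $F$.

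In axial symmetry, with $x=\sin\vartheta$ and $z=|\cos i|$, one has $\mathcal RF=4\int_0^xF_{\rm ev}\,(x^2-z^2)^{-1/2}dz$. This relation is familiar from Newtonian meteoroid models [11]. Its Abel inverse is
$$F_{\rm ev}(E,z)=\frac1{2\pi}\frac{\partial}{\partial z}\int_0^z\frac{x\,\mathcal RF(E,x)}{\sqrt{z^2-x^2}}\,dx. \tag{13}$$
In spherical symmetry $F=\mathcal RF/2\pi$, and $F\ge0$ means precisely that $W$ is convex in $\zeta$.

As a check, let $\mathcal E=\frac12-2w\to0$. Then $1-E\simeq\mathcal E$, $y\to1/12$ and $\omega\to16\sqrt2$. To leading order, (12) becomes Eddington's formula
$$F=\frac1{\sqrt8\,\pi^2}\frac{d^2}{d\mathcal E^2}\int_0^{\mathcal E}\frac{n\,du}{\sqrt{\mathcal E-u}}\,.$$

### D. The rotating part

**Result 3.** *An admissible DF is uniquely determined by the current $J^\mu$ in the shell $4<r<6$.*

To prove this, let $F$ be the difference of two admissible DFs with the same current in the shell. Let $F_Y(w)$ be its coefficient along a real spherical harmonic $Y$ of degree $j$. For even $j$, we integrate $J^0$ against $Y$.

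For odd $j$, consider the hemispherical transform $\mathcal HF(\mathbf x)=\int_{\boldsymbol\ell\cdot\mathbf x>0}F\,d\boldsymbol\ell$. Differentiation gives $\nabla\mathcal HF=\oint F\boldsymbol\ell\,d\chi$, so $\mathcal SF=\nabla\mathcal HF\times\mathbf x$. For nonsmooth $F$ this holds in the sense of distributions. The multiplier of $\mathcal H$ is $2\pi\int_0^1P_j$, which is nonzero for odd $j$ [10]. We integrate $\mathbf J^\perp$ against $\nabla Y\times\mathbf x$.

In both cases (4) gives
$$\int_u^{1/4}(w-u)\,q(u,w)\,\omega F_Y\,dw=0,\qquad \tfrac16<u<\tfrac14,$$
with $q=\sqrt B$ or $q=v\sqrt B$. The function $q$ is smooth and positive on $\frac16+\delta\le u\le w\le\frac14$ for each $\delta>0$. Two derivatives in $u$ yield
$$q(u,u)\,(\omega F_Y)(u)+\int_u^{1/4}\partial_u^2\big[(w-u)q\big]\,\omega F_Y\,dw=0 .$$
Gronwall's inequality gives $F_Y=0$ for every $Y$, so $F=0$.

## V. Results for the morphology and comparison

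### A. Radial profiles of particle density

Where $\kappa>0$, direct differentiation gives
$$\partial_u\big(N^{-3/2}\kappa\big)=\frac{N-6w(1-2w)}{2N^{5/2}\sqrt B}\,. \tag{14}$$
As $w$ ranges over $(1/6,1/4)$, the quantity $6w(1-2w)$ ranges over $(2/3,3/4)$. The endpoints are the values of $N$ at $r=6$ and $r=8$. Inserting this in (4) proves the next statement.

**Result 4.** *For every admissible $F$ and along every ray, $J^0$ increases with $r$ for $r\le6$ and decreases for $r\ge8$, strictly wherever it is positive. All its positive radial maxima therefore lie in $6M\le r\le8M$.*

Both constants are sharp. A DF concentrated near the energy $E(w)$ peaks near $r=2/(1-6w+12w^2)$, which takes every value in $(6,8)$.

We next consider products $F=F_0(E)G(\boldsymbol\ell)$. Here $F_0$ is positive below $E_0=E(w_0)\le1$ and zero above it. Put $g=\omega F_0$ and
$$Z(u)=N^{-3/2}\int g\kappa\,dw,\qquad \bar v(u)=\frac{\int g\kappa v\,dw}{\int g\kappa\,dw}.$$
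On a ray where $\mathcal RG>0$, Eq. (4) becomes
$$n=\mathcal RG\;Z\sqrt{1-\mu^2\bar v^2},\qquad \mu:=\frac{|\mathcal SG|}{\mathcal RG}\le1. \tag{15}$$

In the disk, $u<w_0$ and $E<E_0$. Hence $v^2\le1-N/E^2<1-(1-2w_0)/E_0^2=1/(r_--2)$. At either edge, the support of the $w$-integral shrinks to $w_0$ and $\kappa\to0$, so $\bar v$ tends to the value of $v_c$ there. We obtain
$$\bar v^2<\frac1{r_--2}\le\frac12,\qquad \lim_{r\to r_-}\bar v^2=\frac1{r_--2},\qquad \lim_{r\to r_+}\bar v=\frac{r_--4}{r_--2}. \tag{16}$$

The polytropes of [4] are $F_0=\alpha(1-E/E_0)_+^{k-3/2}$ with $\alpha>0$.

**Result 5.** *For every polytrope with $k\ge2$, every cutoff and every $G\ge0$:*

- *$\bar v$ decreases strictly with $r$;*
- *on each ray with $\mathcal RG>0$, the invariant density $n$ increases strictly from the inner edge to a single maximum at $r\ge6$, and then decreases strictly.*

The proof is in Appendix A.

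For $E_0=1$, the substitution $w=\frac14-\frac12ut$ shows that $Z\sim\text{const}\cdot r^{-k}$ at large $r$. The total particle number $\int J^0N^{-1/2}r^2\,dr\,d\Omega$ is thus finite exactly when $k>3$, whatever the inclination law. Result 5 therefore covers every infinitely extended polytrope of finite mass. The stronger condition $2k>s+7$ imposed in [4,5] is not needed for finite mass.

### B. Angular profiles of particle density

The rotating model of [4] has $G\propto(1+\cos i)^s$. Write $x=\sin\vartheta$ and $\sigma=\sin\chi$, so that $\cos i=x\sigma$. Let $\langle\cdot\rangle$ denote the average over $\chi$. At fixed radius,
$$n^2\propto I^2-\bar v^2K^2,\qquad I(x)=\langle(1+x\sigma)^s\rangle,\qquad K(x)=\langle\sigma(1+x\sigma)^s\rangle. \tag{17}$$

We call the profile at that radius:

- *polar* if $n$ decreases strictly with $x$;
- *equatorial* if $n$ increases strictly with $x$;
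- *mixed* if $n$ first decreases and then increases.

A mixed profile has maxima both on the axis and on the equator, separated by minima on a pair of cones.

**Result 6.** *For any $F_0$ as above, the profile is polar if $0<s\le1$ and equatorial if $s\ge2$. For $1<s<2$, define*
$$\gamma_-=\frac{2(s-1)}s,\qquad \gamma_+=\frac{(s-1)(s+1)^2}{s(s^2-s+1)} .$$
*The profile is then equatorial if $\bar v^2\le\gamma_-$, mixed if $\gamma_-<\bar v^2<\gamma_+$, and polar if $\bar v^2\ge\gamma_+$.*

The proof is in Appendix B. Combining Result 6 with (16), the disk is equatorial at every radius if and only if
$$s\ge s_c:=1+\frac1{2r_--5}\,. \tag{18}$$
This threshold depends only on the cutoff. It equals $4/3$ for $E_0=1$ and tends to $8/7$ as $r_-\to6$.

For polytropes with $k\ge2$, the monotonicity of $\bar v$ shows that each type occupies at most one radial zone. The order outward is polar, mixed, equatorial.

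When $E_0=1$, $\bar v^2$ falls from $1/2$ to $0$. A polar zone then exists for $1<s<2$ exactly when $\gamma_+<1/2$. This means $s<s_*$, where $s_*\approx1.145$ is the root of $s^3+3s^2-3s-2=0$ in $(1,4/3)$. The classification for $E_0=1$ is as follows.

| Exponent | Zones, from the inner edge outward |
|---|---|
| $0<s\le1$ | polar |
| $1<s<s_*$ | polar, mixed, equatorial |
| $s_*\le s<4/3$ | mixed, equatorial |
| $s\ge4/3$ | equatorial |

### C. Comparison with the plotted models

The cases $s=1,2,3$ of [4] belong to the first and last rows of the table. Result 5 proves that their single radial peak is a general feature.

The polar concentration at $s=1$ is weak. There $I=1$ and $K=x/2$, so the ratio of polar to equatorial density is $(1-\bar v^2/4)^{-1/2}<\sqrt{8/7}$. The excess is below 7% at every radius.

Reference [4] attributes this concentration to the relativistic definition of $n$, and Result 6 makes that explanation quantitative. Without the term $\bar v^2K^2$ in (17), the transition would occur at $s=1$ for all radii, and there would be no mixed phase.

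## VI. Conclusions

For a bound Schwarzschild gas with DF $F(E,\boldsymbol\ell)$, the density at $r>6M$ gives both the even part of $F$ and the density at $r<6M$ in closed form. The odd part is fixed by the tangential current through a Volterra equation. The static density always peaks between $6M$ and $8M$. Polytropes with $k\ge2$ have one radial maximum, and the rotating model has the angular phases listed above, with the sharp threshold (18).

The closed formulas rely on the factorization (2). We make no claim for rotating black holes, for self-gravitating disks, or for DFs with a further dependence on $L$.

## Appendix A: Estimates for the radial profile

We work on the convex triangle $\mathcal T=\{(u,w):A>0,\ B>0,\ w<w_0\}$. The function $\log h$ is convex, and
$$h\le4,\qquad 0<h'/h<2 .$$

**1. The energy weight.** Let $t=(1-3w)^{-2}$, so $4<t<16$. Then
$$(\log\omega)''=-\frac4{(1-2w)^2}-\frac{36}{(6w-1)^2}+\frac1{2w^2}+\frac{45}2t\le-126+\frac{45}2t .$$
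Also $E''=\frac34(1+6w)(1-3w)^{-5/2}>2t$ and $E_0-E\le1-\sqrt{8/9}<1/17$. For $k\ge2$ this gives
$$(\log F_0)''\le-\Big(k-\frac32\Big)\frac{E''}{E_0-E}\le-17t .$$
Adding the two bounds, we find
$$(\log g)''\le-126+\tfrac{11}2t\le-38. \tag{A1}$$

**2. Monotonicity of $\bar v$.** Use $(u,B)$ as coordinates. The coordinate derivatives are then $\partial_u-\frac12\partial_w$ and $\frac12\partial_w$.

The square of the integrand defining $v$ is $(1-\tau^2)(1-N/E^2)+\tau^2v_c^2$. In the variables $(u,w)$,
$$\partial_u\log\frac N{E^2}=-\frac2N<-2,\qquad \partial_w\log\frac N{E^2}=-\frac{6w-1}{(1-2w)(1-3w)}\in(-4,0),$$
$$\partial_u\log v_c=\frac1u-\frac1N>2,\qquad \partial_w\log v_c=\frac{h'}h\in(0,2).$$
Hence $v$ is strictly increasing in each of the coordinates $u$ and $B$.

Now $\bar v(u)$ is the mean of $v$ under the probability density $p_u(B)\propto gA\sqrt B$ on the interval
$$\max\big(0,3u-\tfrac12\big)<B<u+2w_0-\tfrac12 .$$
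Both endpoints are nondecreasing in $u$. In the coordinates $(u,B)$, Eq. (A1) gives
$$\partial_u\partial_B\log p_u=-\frac14(\log g)''+\frac3{4A^2}>0 .$$
The family $p_u$ thus has a monotone likelihood ratio. Its quantiles $B_u(\nu)$, $0<\nu<1$, are therefore nondecreasing in $u$ [12]. Since $\mathcal T$ is convex, $\bar v=\int_0^1v(u,B_u(\nu))\,d\nu$ increases strictly with $u$. This proves the first part of Result 5.

For $u\ge1/6$, the function $Z$ decreases strictly by (14). By (15), $n$ then decreases strictly with $u$ in this region.

**3. Log-concavity for $u<1/6$.** Here $N>2/3$ and $v<\sqrt{2u}<1/\sqrt3$. We may therefore write
$$\sqrt{1-\mu^2\bar v^2}=\min_{0\le\beta\le1/\sqrt3}\frac{1-\beta\mu\bar v}{\sqrt{1-\beta^2}}. \tag{A2}$$
Fix $\lambda=\beta\mu\in[0,1/\sqrt3]$ and set
$$H(u,w)=\log\big[N^{-3/2}g\,\kappa\,(1-\lambda v)\big].$$
Let dots denote derivatives along a straight line with direction $(\xi,\eta)$ in the $(u,w)$ plane. The second derivative of $\log\kappa$ is $-Q$, where
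$$Q=\frac{(\xi-\eta)^2}{A^2}+\frac{(\xi+2\eta)^2}{2B^2}.$$
Apply the Cauchy–Schwarz inequality to $3\xi=2(\xi-\eta)+(\xi+2\eta)$. This gives $9\xi^2\le(4A^2+2B^2)Q$. Since $4A^2+2B^2\le4(\frac14-u)^2+2u^2\le\frac14$, we obtain
$$Q\ge36\,\xi^2. \tag{A3}$$

As a function of $(v_c,\rho)$, the speed $v$ is convex, and both its partial derivatives lie in $[0,1]$. It therefore suffices to bound $\ddot\rho$ and $\ddot v_c$ from below.

First, $\rho\le4\sqrt2\,\max_u(\frac14-u)\sqrt u<0.28$. Because $\log h$ is convex,
$$\ddot\rho\ge\rho\,(\log\rho)^{\cdot\cdot}\ge-0.28\,Q .$$
Second, $v_c=a(u)h(w)$ with $a=u\sqrt N$. Here $0<a'=(1-3u)/\sqrt N\le1$ and $|a''|=\frac12N^{-3/2}+\frac32N^{-1/2}<3$. Using $h\le4$, $0<h'\le8$ and $h''>0$, we get
$$\ddot v_c\ge-12\xi^2-16|\xi\eta| .$$
Together these bounds give
$$\ddot v\ge-\big(0.28\,Q+12\xi^2+16|\xi\eta|\big).$$

The second derivative of $\log(1-\lambda v)$ is at most $-\lambda\ddot v/(1-\lambda v)$, and $\lambda/(1-\lambda v)\le\sqrt3/2<7/8$. The factor $N^{-3/2}$ contributes $6\xi^2/N^2\le13.5\,\xi^2$. Using (A1) and (A3), we conclude that
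$$\begin{aligned}\ddot H&\le13.5\,\xi^2-38\eta^2-Q+\tfrac78\big(0.28\,Q+12\xi^2+16|\xi\eta|\big)\\&\le-3\xi^2+14|\xi\eta|-38\eta^2\le-\xi^2 .\end{aligned}$$

Thus $H+u^2/2$ is concave on the convex set $\mathcal T\cap\{u<1/6\}$. Prékopa's theorem [13] states that marginals of log-concave functions are log-concave. It follows that $\log[Z(1-\lambda\bar v)]+u^2/2$ is concave. A minimum of concave functions is concave, so by (15) and (A2), $\log n+u^2/2$ is concave as well.

Hence $\log n$ is strictly concave in $u$ on $(1/r_+,1/6)$. The density $n$ is continuous, tends to zero at the outer edge, and decreases strictly for $u\ge1/6$. It therefore has exactly one maximum, located at $u\le1/6$. This completes the proof of Result 5.

## Appendix B: Integrals of the rotating inclination model

By (17), the derivative of $n$ with respect to $x\in(0,1)$ has the sign of $II'-\bar v^2KK'$, where
$$I'=s\langle\sigma(1+x\sigma)^{s-1}\rangle,\qquad K'=s\langle\sigma^2(1+x\sigma)^{s-1}\rangle>0 .$$
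Since $K(0)=0$, we also have $K>0$.

**Case $0<s\le1$.** Pairing $\sigma$ with $-\sigma$ shows that $I'\le0$. The profile is polar.

**Case $1<s<2$.** Expand
$$I=\sum_{j\ge0}\binom s{2j}\langle\sigma^{2j}\rangle x^{2j},\qquad K=\sum_{j\ge0}\binom s{2j+1}\langle\sigma^{2j+2}\rangle x^{2j+1}.$$
All coefficients of $I$ are positive, and all coefficients of $K$ after the first are negative. Thus $I$ and $I'/x$ are positive and increasing, while $K/x$ and $K'$ are positive and decreasing. The ratio
$$\Lambda(x):=\frac{II'}{KK'}$$
is therefore strictly increasing. The leading terms of the series give $\Lambda(0^+)=\gamma_-$.

Under the weight $(1+\sigma)^p$, the variable $(1+\sigma)/2$ has the beta distribution with parameters $p+\frac12$ and $\frac12$. The first two moments of $\sigma$ are then
$$\frac p{p+1}\qquad\text{and}\qquad\frac{p^2+p+1}{(p+1)(p+2)}.$$
Taking $p=s$ and $p=s-1$ gives, at $x=1$,
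$$\frac IK=\frac{s+1}s,\qquad \frac{I'}{K'}=\frac{s^2-1}{s^2-s+1}.$$
So $\Lambda(1)=\gamma_+$. The derivative of $n$ has the sign of $\Lambda-\bar v^2$, which gives the three alternatives of Result 6.

**Case $s\ge2$.** Pairing $\sigma$ with $-\sigma$ shows that $I'\ge0$ and $K''\ge0$. Hence
$$K\le xK'=sx\langle\sigma^2(1+x\sigma)^{s-1}\rangle .$$
Integration by parts in $\chi$ gives
$$K=sx\langle(1-\sigma^2)(1+x\sigma)^{s-1}\rangle .$$
Adding the two relations, we find $2K\le x(sI-xI')\le sxI$.

Since $K\le I$ and $\bar v^2<1/2$, the number $\lambda:=\bar v^2K/I$ satisfies $\lambda\le\min(\frac12,\frac14sx)$. For $0<\sigma\le1$ it follows that
$$\operatorname{artanh}(\lambda\sigma)\le\tfrac43\lambda\sigma\le\tfrac13sx\sigma<(s-1)\operatorname{artanh}(x\sigma).$$
Equivalently,
$$(1-\lambda\sigma)(1+x\sigma)^{s-1}>(1+\lambda\sigma)(1-x\sigma)^{s-1}.$$
Pairing $\sigma$ with $-\sigma$ once more gives
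$$II'-\bar v^2KK'=sI\,\big\langle\sigma(1-\lambda\sigma)(1+x\sigma)^{s-1}\big\rangle>0 .$$
The profile is equatorial. This completes the proof of Result 6.
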